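\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bU}{\mathbf U}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\mbz}{\mathbb Z}
\newcommand{\mbn}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vi}{\varphi}

\begin{document}

\title{Quantum $\mathfrak{sl}_3$, its endomorphisms and its automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all algebra endomorphisms of the quantum group $U_q(\mathfrak{sl}_3)$, in its adjoint and simply connected forms, over any field and for any $q$ which is not a root of unity. We show that an endomorphism either takes scalar values or is an automorphism. We then prove that every automorphism is a product of Lusztig's braid automorphisms, the diagram automorphism and a monomial automorphism, which multiplies each Chevalley generator by a unit. Finally, we show that the monomial automorphisms form a normal subgroup with quotient $\PSL_2(\mbz)\times\mbz/2\mbz$.
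\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of an enveloping algebra are hard to describe, since $U(\mathfrak{sl}_2)$ already has wild ones \cite{Jo}. Quantized enveloping algebras are more rigid when $q$ is not a root of unity. The automorphism group of $U_q(\mathfrak{sl}_2)$ was computed by Alev and Chamarie \cite{AC}. For a finite dimensional simple Lie algebra $\mathfrak g$, the Hopf algebra automorphisms of $U_q(\mathfrak g)$ are known \cite{CM}, and so are the algebra automorphisms of its positive part (see \cite{AD,Ca} for $\mathfrak{sl}_3$, and \cite{Ya} for the proof of the general conjecture of \cite{AnD}). As far as we know, however, the algebra automorphisms of $U_q(\mathfrak g)$ itself have not been determined for any such $\mathfrak g$ of rank at least two. In that case Lusztig's braid group action \cite{Lu} sends the generators to elements of arbitrarily large degree, so automorphisms do not respect the usual filtration.

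Here we solve this problem for $\mathfrak g=\mathfrak{sl}_3$, and we classify all endomorphisms at the same time (Theorems \ref{main} and \ref{structure}). The method is to pull back a degree function along an endomorphism. The two Casimir elements keep a bounded degree, and their explicit form gives inequalities between the degrees of root vectors. These allow a descent along the braid group, modelled on the classical descent for the Markov equation. The commutative counterpart of our result is the description of the automorphisms of cubic surfaces of Markov type \cite{El,CL}; see \cite{Bo} for the relation of these surfaces to $3\times3$ Stokes data, and \cite{MS} for the use of valuations in the study of automorphisms of character varieties. For results on the invertibility of endomorphisms in rank one, see \cite{KL}. Our proofs do not depend on these works.

In \S2 we set up the braid symmetries, a degree function, the Casimir elements and the monomial automorphisms. In \S3 we find the action of an endomorphism on the Cartan part and on the Casimir elements. The descent is carried out in \S4, where invertibility is proved. The automorphism group is obtained in \S5.

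By a {\it degree function} on an algebra $\mathcal A$ over a field $k$ we mean a map $\nu:\mathcal A\to\mbn\cup\{-\infty\}$ such that $\nu(0)=-\infty$, $\nu(k^\times)=0$ and
$$\nu(uv)=\nu(u)+\nu(v),\qquad \nu(u+v)\le\max\{\nu(u),\nu(v)\}.$$
It vanishes on units, and its composition with an algebra homomorphism is again a degree function. We shall need two elementary facts.

\begin{Lem}\label{elem}
$(1)$ If $\nu$ is a degree function and $\nu(u)>\nu(v)$, then $\nu(u+v)=\nu(u)$.

$(2)$ A sequence $(y_m)_{m\in\mbz}$ in $\mbn$ with $y_{m+1}+y_{m-1}\le 2y_m$ for all $m$ is constant.
\end{Lem}

For (1), write $u=(u+v)-v$. In (2) the differences $y_{m+1}-y_m$ are weakly decreasing, so a nonzero difference would force $y_m\to-\infty$ in one direction.

\medskip
\noindent{\bf Notation.}
We fix a field $k$ and an element $q\in k^\times$ which is not a root of unity, and put $\hbar=q-q^{-1}$. All homomorphisms of algebras are $k$-linear and unital. Let $\Phi=\{\pm\al_1,\pm\al_2,\pm(\al_1+\al_2)\}$ be the root system of type $A_2$, with $(\al_i,\al_i)=2$ and $(\al_1,\al_2)=-1$. Let $Q\subset P$ be the root and weight lattices, and let $\La$ stand for either of them. Define $\ep_1,\ep_2,\ep_3\in P$ by $\al_i=\ep_i-\ep_{i+1}$ and $\ep_1+\ep_2+\ep_3=0$. For elements $u,v$ of an algebra, $u\sim v$ means that $u=cv$ for some unit $c$.

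\section{Quantum $\mathfrak{sl}_3$ and its standard automorphisms}

\begin{Def}\label{def}
The algebra $\bU_\La$ has generators $E_i,F_i$ $(i=1,2)$ and $K_\la$ $(\la\in\La)$, subject to the following relations, in which $K_i=K_{\al_i}$:
\begin{itemize}
\item[(a)] $K_0=1$, $K_\la K_\mu=K_{\la+\mu}$;
\item[(b)] $K_\la E_i=q^{(\la,\al_i)}E_iK_\la$, $K_\la F_i=q^{-(\la,\al_i)}F_iK_\la$;
\item[(c)] $[E_i,F_j]=\delta_{ij}\hbar^{-1}(K_i-K_i^{-1})$;
\item[(d)] $E_i^2E_j-(q+q^{-1})E_iE_jE_i+E_jE_i^2=0$ for $i\ne j$, and likewise for the $F_i$.
\end{itemize}
\end{Def}

Thus $\bU_Q$ is the adjoint form and $\bU:=\bU_P$ is the simply connected form of $U_q(\mathfrak{sl}_3)$. There is a triangular decomposition $\bU=\bU^-\otimes\bU^0\otimes\bU^+$, where $\bU^0$ is the group algebra of $P$, and similarly for $\bU_Q\subset\bU$ (see, e.g., \cite[Ch.~4]{Ja}). We also have the weight grading $\bU=\bigoplus_{\mu\in Q}\bU_\mu$, in which $E_i$ and $F_i$ have weights $\al_i$ and $-\al_i$. Let $\bU(1)$ be the subalgebra generated by $E_1,F_1$ and $\bU^0$.

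Put
\begin{equation*}
\begin{aligned}
A&=E_1E_2-q^{-1}E_2E_1,&\qquad A'&=F_2F_1-qF_1F_2,\\
B&=E_2E_1-q^{-1}E_1E_2,& B'&=F_1F_2-qF_2F_1.
\end{aligned}
\end{equation*}
The diagram automorphism $\sigma$, which interchanges the indices $1$ and $2$, satisfies $\sigma(A)=B$ and $\sigma(A')=B'$. The defining relations give
\begin{equation}\label{comm}
\begin{aligned}
E_1A&=qAE_1,&\quad [F_1,A]&=q^{-1}K_1^{-1}E_2,\\
E_2A&=q^{-1}AE_2,& [F_2,A]&=-K_2E_1,\\
F_1B'&=q^{-1}B'F_1,& [E_1,B']&=qK_1^{-1}F_2,\\
F_2B'&=qB'F_2,& [E_2,B']&=-K_2F_1.
\end{aligned}
\end{equation}

Lusztig's automorphism $T_1$, in the normalization of \cite[Ch.~8]{Ja}, is given by
$$T_1(E_1)=-F_1K_1,\quad T_1(F_1)=-K_1^{-1}E_1,\quad T_1(E_2)=A,\quad T_1(F_2)=A'$$
and $T_1(K_\la)=K_{\la-(\la,\al_1)\al_1}$. Let $T_2=\sigma T_1\sigma$. It is well known (loc.\ cit.) that
$$T_1(B)=E_2,\qquad T_1(B')=F_2,\qquad T_1T_2T_1=T_2T_1T_2.$$
Put $\tau=T_1\sigma$. Up to multiplication by units, $\tau$ permutes six elements cyclically:
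\begin{equation}\label{hexagon}
E_1\mapsto A\mapsto E_2\mapsto F_1\mapsto A'\mapsto F_2\mapsto E_1 .
\end{equation}
The braid relation says that $\tau^3=T_1T_2T_1\sigma$ commutes with $\sigma$. Hence the group
$$\Gamma=\langle\sigma,\tau\mid\sigma^2=1,\ \sigma\tau^3=\tau^3\sigma\rangle$$
acts on $\bU_\La$, and its image is generated by $T_1=\tau\sigma$, $T_2=\sigma\tau$ and $\sigma$. On weights, $\tau$ acts as a rotation of order $6$ and $\sigma$ as a reflection. So $\Gamma$ induces the full automorphism group $\Aut(\Phi)$ of the root system.

For $0\ne u\in\bU$, let $d(u)$ be the least $n$ such that $u$ is a linear combination of words in the generators, each containing at most $n$ letters from $\{E_2,F_2\}$. Put $d(0)=-\infty$. The next lemma is a form of the filtration argument of De Concini and Kac \cite{DK}.

\begin{Lem}\label{degree}
$(1)$ The algebra $\bU_\La$ is a noetherian domain, and $d$ is a degree function on $\bU$. A nonzero element has degree $0$ if and only if it lies in $\bU(1)$.

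$(2)$ The units of $\bU_\La$ are the elements $cK_\la$ with $c\in k^\times$ and $\la\in\La$.

$(3)$ If $u\neq0$ has weight $m_1\al_1+m_2\al_2$, then $d(u)\equiv m_2\pmod 2$.

$(4)$ We have $d(\ga E_1)=d(\ga F_1)$ for all $\ga\in\Gamma$.
\end{Lem}

\begin{proof}
Bringing a word into triangular form does not increase the number of letters $E_2,F_2$. So the elements of degree at most $n$ form the sum of those spaces $\bU^-_{-\beta}\bU^0\bU^+_{\beta'}$ for which the coefficient of $\al_2$ in $\beta+\beta'$ is at most $n$. This gives (3) and the last assertion of (1).

Pass to the associated graded algebra, filter it by the number of letters $E_1,F_1$, and pass to the graded algebra again. The result is $\bU^-\otimes\bU^0\otimes\bU^+$, with \ref{def}(c) replaced by $[E_i,F_j]=0$. This is a skew Laurent extension of an iterated Ore extension in $E_1,A,E_2,F_1,A',F_2$, and hence a noetherian domain. The same applies to $\bU_Q$, and (1) follows.

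A unit $u$ has $d(u)=d(\sigma u)=0$. So it lies in the group algebra of $\La$, as does its inverse. This proves (2). Finally, $\tau^3$ is central in $\Gamma$ and interchanges $E_i$ and $F_i$ up to units. It therefore preserves $d$, and $d(\ga F_1)=d(\tau^3\ga E_1)=d(\ga E_1)$.
\end{proof}

We now introduce the Casimir elements; cf.\ \cite{FRT}. Write $L_i=K_{\ep_i}$ and let
\begin{equation}\label{z}
\begin{aligned}
z={}&q^2L_1^2+L_2^2+q^{-2}L_3^2\\
&+\hbar^2\bigl(qL_1L_2F_1E_1+q^{-1}L_2L_3F_2E_2-L_1L_3B'A\bigr),\qquad z'=\sigma(z).
\end{aligned}
\end{equation}
Clearly, $d(z),d(z')\le2$. The following facts are standard, but we check them because the exact shape of \eqref{z} is essential in \S4.

\begin{Lem}\label{central}
The elements $z,z'$ are central in $\bU$, and $\Gamma$ permutes them.
\end{Lem}

\begin{proof}
The element $c_i=qL_i^2+q^{-1}L_{i+1}^2+\hbar^2L_iL_{i+1}F_iE_i$ is the usual Casimir element of quantum $\mathfrak{gl}_2$. It commutes with $E_i,F_i$ and is fixed by $T_i$. We have
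$$z=qc_1+q^{-2}L_3^2+\hbar^2L_3(u_1-v_1)=q^{-1}c_2+q^2L_1^2+\hbar^2L_1(u_2-v_2),$$
where $u_1=q^{-1}L_2F_2E_2$, $v_1=L_1B'A$, $u_2=qL_2F_1E_1$ and $v_2=L_3B'A$. By \eqref{comm},
\begin{align*}
[E_1,u_1]&=L_2F_2A=[E_1,v_1],& [F_1,u_1]&=q^{-2}L_2B'E_2=[F_1,v_1],\\
[E_2,u_2]&=-qL_2F_1A=[E_2,v_2],& [F_2,u_2]&=-qL_2B'E_1=[F_2,v_2].
\end{align*}
As $z$ has weight $0$, it is central, and so is $z'$. Again by \eqref{comm},
$$T_1(A)=-\hbar F_1AK_1-q^{-1}E_2,\qquad T_2^{-1}(A)=-\hbar K_2^{-1}F_2A-qE_1.$$
Hence,
\begin{align*}
T_1(u_1-v_1)&=u_1+L_1(q^{-1}A'+\hbar F_2F_1)A=u_1-v_1,\\
T_2^{-1}(u_2-v_2)&=u_2+qL_3(A'+\hbar F_1F_2)A=u_2-v_2.
\end{align*}
Thus $T_1$ and $T_2$ fix $z$. Conjugating by $\sigma$, we see that they fix $z'$.
\end{proof}

An endomorphism $\psi$ of $\bU_\La$ is called {\it monomial} if $\psi(E_i)\sim E_i$ and $\psi(F_i)\sim F_i$ for $i=1,2$.

\begin{Prop}\label{monomial}
The monomial endomorphisms of $\bU_\La$ are exactly the maps
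$$K_\la\mapsto\chi(\la)K_\la,\qquad E_i\mapsto a_iK_{\la_i}E_i,\qquad F_i\mapsto\chi(\al_i)a_i^{-1}F_iK_{-\la_i},$$
where $a_1,a_2\in k^\times$, $\chi:\La/2Q\to k^\times$ is a character, and $\la_1,\la_2\in\La$ satisfy $(\la_1,\al_2)=(\la_2,\al_1)$. They form a subgroup $\Mon(\bU_\La)$ of $\Aut(\bU_\La)$ which is normalized by $\Gamma$.
\end{Prop}

\begin{proof}
Let $\psi$ be monomial, and write $\psi(E_i)=a_iK_{\la_i}E_i$ and $\psi(F_i)=a_i'F_iK_{\la_i'}$. By \ref{degree}(2) and \ref{def}(b), $\psi(K_\la)=\chi(\la)K_\la$ for a character $\chi$ of $\La$. With $\mu_i=\la_i+\la_i'$, the relation \ref{def}(c) for $i=j$ becomes
$$a_ia_i'K_{\mu_i}\bigl(E_iF_i-q^{(\mu_i,\al_i)}F_iE_i\bigr)=\hbar^{-1}\bigl(\chi(\al_i)K_i-\chi(\al_i)^{-1}K_i^{-1}\bigr).$$
This holds if and only if $\mu_i=0$ and $a_ia_i'=\chi(\al_i)=\chi(\al_i)^{-1}$. The relations \ref{def}(c) for $i\neq j$ are then equivalent to $(\la_1,\al_2)=(\la_2,\al_1)$.

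Under this last condition, the displayed formulas multiply all words in $E_1,E_2$ of a given weight by the same unit, and similarly for words in $F_1,F_2$. So they respect \ref{def}(d) and define an endomorphism $\psi$ with $\psi(A)\sim A$ and $\psi(A')\sim A'$. It is surjective, and hence bijective as $\bU_\La$ is noetherian. Products and inverses of monomial automorphisms are monomial. Clearly $\sigma$ normalizes $\Mon(\bU_\La)$, and so does $\tau$ by \eqref{hexagon}.
\end{proof}

\section{Endomorphisms, the Cartan part and the Casimir elements}

We first separate off the trivial endomorphisms. The argument for the next lemma is a familiar one; cf.\ \cite[\S7]{DF}.

\begin{Lem}\label{kill}
Let $f$ be a homomorphism from $\bU_\La$ to some algebra. If $f(\ga E_1)=0$ for some $\ga\in\Gamma$, then $f(E_i)=f(F_i)=0$ and $f(K_i)^2=1$ for $i=1,2$.
\end{Lem}

\begin{proof}
By \ref{def}(c), $f\ga(K_1^2)=1$. Conjugation by $K_1^2$ multiplies each of $E_1,E_2,F_1,F_2$ by a scalar different from $1$, so $f\ga$ kills them all. Hence the image of $f$ is commutative, and the assertion follows from \ref{def}(b),(c).
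\end{proof}

An endomorphism $\vi$ of $\bU_\La$ is called {\it nondegenerate} if $\vi(E_1)\neq0$. In this case $\ga\vi\ga'$ is nondegenerate for all $\ga,\ga'\in\Gamma$, by \ref{kill}. If $\vi(E_1)=0$, then every $\vi(K_\la)$ is a unit of finite order, and hence a scalar. So the degenerate endomorphisms are the maps
\begin{equation}\label{degenerate}
E_i\mapsto0,\qquad F_i\mapsto0,\qquad K_\la\mapsto\chi(\la),
\end{equation}
where $\chi:\La/2Q\to k^\times$ is a character.

\begin{Prop}\label{cartan}
Let $\vi$ be a nondegenerate endomorphism of $\bU_\La$. Then there exist $\pi\in\Aut(\Phi)$ and a character $\chi:\La/2Q\to k^\times$ such that $\vi(K_\la)=\chi(\la)K_{\pi\la}$, and $\vi$ maps elements of weight $\mu$ to elements of weight $\pi\mu$.
\end{Prop}

\begin{proof}
By \ref{degree}(2), $\vi(K_\la)=\chi(\la)K_{\pi\la}$ for group homomorphisms $\chi:\La\to k^\times$ and $\pi:\La\to\La$. If $\pi\la=0$, then $\vi(K_\la)$ commutes with the nonzero elements $\vi(E_1)$ and $\vi(E_2)$, and so $\la=0$. Thus $\pi$ is invertible on $\mathbb Q\otimes\La$. Let $\pi'$ be its inverse transpose. Conjugation by the $K_{\pi\la}$ shows that a nonzero image of an element of weight $\mu$ is homogeneous of weight $\pi'\mu$.

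Let $V$ be the natural $3$-dimensional module, taken over an algebraic closure of $k$. An element of nonzero weight can act nontrivially on $V$ only if its weight is a root. If $\vi(\ga E_1)$ acted as zero for some $\ga\in\Gamma$, then $K_{2\pi\al_1}$ would act as a scalar by \ref{kill}, contrary to $\pi\al_1\ne0$. Hence $\vi(E_1),\vi(E_2),\vi(A)$ act nontrivially, and $\pi'\al_1$, $\pi'\al_2$, $\pi'\al_1+\pi'\al_2$ are roots. It follows that $\pi'\in\Aut(\Phi)$. In particular, $\pi'$ is orthogonal and $\pi=\pi'$.

For each root $\al$, the trace of $K_\al$ on $V$ is $q+1+q^{-1}\neq0$. Since $[\vi(E_i),\vi(F_i)]$ has trace zero, we obtain $\chi(\al_i)=\chi(\al_i)^{-1}$.
\end{proof}

After replacing $k$ by its algebraic closure, we may extend $\chi$ to $P$. The formula $K_\la\mapsto\chi(\la)K_{\pi\la}$ then extends $\vi$ to a nondegenerate endomorphism of $\bU$. For this reason we work with $\bU$ until Theorem \ref{main}.

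\begin{Prop}\label{casimir}
If $\vi$ is a nondegenerate endomorphism of $\bU$, then each of $\vi(z)$ and $\vi(z')$ is a scalar multiple of $z$ or of $z'$. In particular, $d(\vi(z)),d(\vi(z'))\le2$.
\end{Prop}

\begin{proof}
By \ref{central}, we may compose $\vi$ with an element of $\Gamma$ and assume that $\pi=1$ in \ref{cartan}. Let $k'$ be the fraction field of a copy of $\bU^0$, and let $\eta:\bU^0\to k'$ be the inclusion. Write $\chi\eta$ for the character $K_\la\mapsto\chi(\la)\eta(K_\la)$. Let $M(\eta)$ and $M(\chi\eta)$ be the Verma modules over $k'$ with these highest weights. We grade them by $Q$, with the highest weight vector in degree $0$.

Both modules are simple. Indeed, $\chi(2\ep_i)$ does not depend on $i$. So $z$ acts on a vector of degree $-\beta$ in $M(\chi\eta)$ which is killed by $E_1,E_2$ as the scalar
\begin{equation}\label{scalar}
\chi(2\ep_1)\sum_{i=1}^3q^{4-2i-2(\ep_i,\beta)}\eta(L_i^2).
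\end{equation}
The $\eta(L_i^2)$ are linearly independent over $k$. Thus \eqref{scalar} agrees with the scalar by which $z$ acts on the whole module only if $\beta=0$. This proves simplicity, and the case $\chi=1$ gives that of $M(\eta)$.

Next, $\bU$ acts faithfully on $M=M(\eta)$. Let $v$ be its highest weight vector. By simplicity, the pairing $(k'\otimes\bU^+_\beta)\times M_{-\beta}\to k'v$ has zero kernel on the right. It is perfect because the two dimensions are equal. Write $0\neq u\in\bU$ as $\sum_jb_je_j$, where the $e_j\in\bU^+$ are homogeneous and linearly independent, and $0\neq b_j\in\bU^-\bU^0$. Suppose that $e_1$ has weight $\beta$ of least height, and choose $m\in M_{-\beta}$ such that $e_1m=v$ and $e_jm=0$ for the other $e_j$ of weight $\beta$. The remaining $e_j$ kill $m$ for reasons of weight. Hence $um=b_1v$, which is nonzero since $\eta$ is injective.

Now $\vi(E_i)v=0$, because $\vi(E_i)$ has weight $\al_i$, and $\vi(K_\la)v=\chi\eta(K_\la)v$. So there is a nonzero homomorphism from $M(\chi\eta)$ to the pullback of $M$ along $\vi$. It is injective and preserves degrees, and so it is bijective. By \eqref{scalar} with $\beta=0$, the elements $\vi(z)$ and $\chi(2\ep_1)z$ act on $M$ as the same scalar. By faithfulness they are equal. In the same way, $\vi(z')=\chi(-2\ep_1)z'$.
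\end{proof}

\section{A Markov type descent}

In this section $\vi$ is a nondegenerate endomorphism of $\bU$, and $\nu=d\circ\vi$. Then $\nu$ is a degree function, and $\nu(\ga E_1)\in\mbn$ for all $\ga\in\Gamma$ by \ref{kill}.

\begin{Lem}\label{ineq}
Let $x=\nu(F_1E_1)$ and $y=\nu(F_2E_2)$.

$(1)$ Each of $\nu(A)+\nu(B')$ and $\nu(B)+\nu(A')$ is at most $\max\{x,y,2\}$. Equality holds if $x\ne y$ and $\max\{x,y\}>2$.

$(2)$ We have
$$\max\{\nu(A),\nu(B)\}=\nu(E_1)+\nu(E_2),\quad\max\{\nu(A'),\nu(B')\}=\nu(F_1)+\nu(F_2).$$
\end{Lem}

\begin{proof}
By \eqref{z}, $B'A$ is a sum of unit multiples of $F_1E_1$, $F_2E_2$, $z$ and $1$. Applying $\sigma$, we get the same for $A'B$, with $z'$ in place of $z$. Now (1) follows from \ref{casimir} and \ref{elem}(1). Since $q^2\ne1$, the elements $A,B$ span the same space as $E_1E_2,E_2E_1$, and $A',B'$ span the same space as $F_1F_2,F_2F_1$. This gives (2).
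\end{proof}

\begin{Prop}\label{descent}
There exists $\ga\in\Gamma$ such that $\vi\ga(E_1)$ and $\vi\ga(F_1)$ lie in $\bU(1)$.
\end{Prop}

\begin{proof}
Replacing $\vi$ by a suitable $\vi\ga$, we may assume that
$$x:=\nu(F_1E_1)\le\nu(\ga(F_1E_1))\quad\text{for all }\ga\in\Gamma.$$
By \ref{degree}(1), it is enough to show that $x=0$. Since $\vi(F_1E_1)$ has weight $0$, the number $x$ is even by \ref{degree}(3). Suppose that $x\ge2$. For $m\in\mbz$, let
$$e_m=\nu(T_1^mE_2),\qquad f_m=\nu(T_1^mF_2),\qquad y_m=e_m+f_m.$$
Taking $\ga=T_1^m\sigma$ above, we see that $y_m\ge x\ge2$. Also, $\nu(T_1^m(F_1E_1))=x$, because $T_1$ interchanges $E_1$ and $F_1$ up to units. Recall that $A=T_1E_2$, $B=T_1^{-1}E_2$, $A'=T_1F_2$ and $B'=T_1^{-1}F_2$. Thus \ref{ineq}(1), applied to $\vi T_1^m$, gives
\begin{equation}\label{two}
e_{m+1}+f_{m-1}\le y_m,\qquad e_{m-1}+f_{m+1}\le y_m.
\end{equation}
Adding these, we get $y_{m+1}+y_{m-1}\le2y_m$. By \ref{elem}(2), all $y_m$ have the same value $y$, and so both inequalities in \eqref{two} are equalities. For $m=0$, comparison with $e_1+f_1=y$ shows that $f_{-1}=f_1$ and $e_{-1}=e_1$. Now \ref{ineq}(2) reads
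$$e_1=\nu(E_1)+e_0,\qquad f_1=\nu(F_1)+f_0.$$
The sum of these equations is $y=x+y$, a contradiction.
\end{proof}

The next lemma is a computation in rank one; cf.\ \cite{AC}.

\begin{Lem}\label{rankone}
Suppose that $\vi(E_1),\vi(F_1)\in\bU(1)$. Then either $\vi(E_1)\sim E_1$ and $\vi(F_1)\sim F_1$, or $\vi(E_1)\sim F_1$ and $\vi(F_1)\sim E_1$.
\end{Lem}

\begin{proof}
In the notation of \ref{cartan}, we have $\pi\al_1=\pm\al_1$. Replacing $\vi$ by $T_1\vi$ if necessary, we assume that $\pi\al_1=\al_1$. The weight zero part of $\bU(1)$ is the polynomial ring $R=\bU^0[C]$, where
$$C=E_1F_1+\hbar^{-2}(q^{-1}K_1+qK_1^{-1})$$
is central in $\bU(1)$. The parts of weights $\al_1$ and $-\al_1$ are $RE_1$ and $F_1R$. Write $\vi(E_1)=fE_1$ and $\vi(F_1)=F_1g$ with $f,g\in R$.

Grade $R$ by giving $K_\la$ the degree $(\la,\al_1)$ and $C$ the degree $0$. Let $\theta$ be the automorphism of $R$ which acts as $q^j$ in degree $j$. Then $F_1r=\theta(r)F_1$ for all $r\in R$, and in particular $\theta(E_1F_1)=F_1E_1$. With $h=fgE_1F_1$, we obtain
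$$h-\theta(h)=[\vi(E_1),\vi(F_1)]=\pm\hbar^{-1}(K_1-K_1^{-1}).$$
So $h$ has components only in degrees $-2,0,2$, and its component of degree $2$ is a unit. The element $E_1F_1$ has nonzero components in degrees $-2$ and $2$. As $R$ is a graded domain, $fg$ must be homogeneous of degree $0$. Comparing components of degree $2$, we see that $fg$ is a unit. Hence $f$ and $g$ are units.
\end{proof}

\begin{Thm}\label{invertible}
Every nondegenerate endomorphism $\vi$ of $\bU$ is an automorphism. Moreover, for each $\ga\in\Gamma$ there exists $\ga'\in\Gamma$ such that
\begin{equation}\label{pairs}
\vi(\ga'E_1)\sim\ga E_1,\qquad\vi(\ga'F_1)\sim\ga F_1,
\end{equation}
and for each $\ga'\in\Gamma$ there exists $\ga\in\Gamma$ such that \eqref{pairs} holds.
\end{Thm}

\begin{proof}
Given $\ga$, apply \ref{descent} to $\ga^{-1}\vi$ to obtain an element $\ga'$, and then apply \ref{rankone} to $\ga^{-1}\vi\ga'$. This gives \eqref{pairs}, possibly after replacing $\ga'$ by $\ga'\tau^3$. The image of $\vi$ contains $\bU^0$ by \ref{cartan}. Taking $\ga=1$ and $\ga=\sigma$, we see that it also contains all $E_i$ and $F_i$. So $\vi$ is surjective, and hence bijective as $\bU$ is noetherian. The last assertion follows by applying \eqref{pairs} to $\vi^{-1}$.
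\end{proof}

\section{The automorphism group}

Consider the transformations
$$\bar\sigma(a,b)=(-b,a),\qquad\bar\tau(a,b)=(a-b,a)$$
of $\mbz^2$. Their classes in $\PSL_2(\mbz)$ have orders $2$ and $3$, and $\PSL_2(\mbz)$ is the free product of the two cyclic groups which they generate. So there is a surjection $\Gamma\to\PSL_2(\mbz)$, $\ga\mapsto\bar\ga$, with kernel $\langle\tau^3\rangle$. We have $\bar T_1(a,b)=\pm(a+b,b)$. Put $\mathbf e=(1,0)$, so that $\bar\tau\mathbf e=(1,1)$ and $\bar\tau^2\mathbf e=(0,1)$. The stabilizer of $\pm\mathbf e$ in $\Gamma$ is $\langle T_1,\tau^3\rangle$.

\begin{Lem}\label{linear}
Let $\vi\in\Aut(\bU)$ and $\nu=d\circ\vi$. There is a surjective linear form $\ell:\mbz^2\to\mbz$ such that $\nu(\ga E_1)=|\ell(\bar\ga\mathbf e)|$ for all $\ga\in\Gamma$. If $\vi=1$, we may take $\ell(a,b)=b$.
\end{Lem}

\begin{proof}
By \ref{invertible} and \ref{degree}(4), $\nu(\ga E_1)=\nu(\ga F_1)$ for all $\ga$. In particular, $\nu(E_i)=\nu(F_i)$, $\nu(A)=\nu(A')$ and $\nu(B)=\nu(B')$. Put $r=\nu(E_1)$ and $s=\nu(E_2)$. We claim that, as multisets,
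\begin{equation}\label{flip}
\{\nu(A),\nu(B)\}=\{r+s,\,|r-s|\}.
\end{equation}
The larger of $\nu(A),\nu(B)$ is $r+s$ by \ref{ineq}(2). Let $t$ be the smaller one. By \ref{cartan} and \ref{degree}(3), $t\equiv r+s\pmod2$, and $r,s$ are not both even. So \ref{ineq}(1) gives $r+s+t\le2\max\{r,s\}$, that is, $t\le|r-s|$. If $|r-s|\le1$, equality follows by parity. If $|r-s|\ge2$, it follows from the equality case of \ref{ineq}(1). This proves \eqref{flip}.

By \eqref{flip}, we can choose $\ell$ with $|\ell(1,0)|=r$, $|\ell(0,1)|=s$ and $|\ell(1,1)|=\nu(A)$. For $\vi=1$ the form $\ell(a,b)=b$ has these properties. Call $\ga\in\Gamma$ {\it good} if
$$\nu(\ga\tau^jE_1)=|\ell(\bar\ga\bar\tau^j\mathbf e)|\quad\text{for all }j\in\mbz.$$
Both sides depend only on $j$ modulo $3$, so the identity is good. If $\ga$ is good, then so are $\ga\tau^{\pm1}$. So is $\ga\sigma$. Indeed, $\sigma$ sends $E_1,A,E_2$ to $E_2,B,E_1$, and $\bar\sigma$ sends $(1,0),(1,1),(0,1)$ to $(0,1),(-1,1),(-1,0)$. Thus only the equality $\nu(\ga B)=|\ell(\bar\ga(-1,1))|$ needs proof. It follows from \eqref{flip} for $\vi\ga$ and the identity of multisets
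$$\{|m+n|,|m-n|\}=\{|m|+|n|,\,\bigl||m|-|n|\bigr|\}\qquad(m,n\in\mbz).$$
Hence all elements of $\Gamma$ are good. Finally, \ref{invertible} provides $\ga'$ with $\vi(\ga'E_1)\sim E_2$. Then $|\ell(\bar\ga'\mathbf e)|=1$, and $\ell$ is surjective.
\end{proof}

We can now classify the endomorphisms of both forms of $U_q(\mathfrak{sl}_3)$.

\begin{Thm}\label{main}
Let $\La=Q$ or $P$. Every endomorphism of $\bU_\La$ is either one of the scalar valued maps \eqref{degenerate}, or an automorphism $\ga\psi$ with $\ga\in\Gamma$ and $\psi\in\Mon(\bU_\La)$. In particular, $\Aut(\bU_\La)$ is generated by $T_1$, $T_2$, $\sigma$ and the automorphisms listed in \ref{monomial}.
\end{Thm}

\begin{proof}
Let $\vi$ be nondegenerate, and suppose first that $\La=P$. By \ref{invertible}, $\vi$ is an automorphism. After composing it on the left with an element of $\Gamma$, we have $\vi(E_1)\sim E_1$ and $\vi(F_1)\sim F_1$. The form $\ell$ of \ref{linear} then vanishes at $(1,0)$. Being surjective, it takes the value $\pm1$ at $(0,1)$. Hence $d(\vi(E_2))=1$.

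By \ref{invertible} again, $\vi(E_2)\sim\ga E_1$ and $\vi(F_2)\sim\ga F_1$ for some $\ga\in\Gamma$. The case of the identity map in \ref{linear} shows that $\bar\ga\mathbf e=\pm(a,1)$ for some $a\in\mbz$. Then $\sigma T_1^{-a}\ga$ stabilizes $\pm\mathbf e$. So it lies in $\langle T_1,\tau^3\rangle$ and permutes $E_1,F_1$ up to units. It follows that $T_1^{-a}\vi$ permutes $E_i,F_i$ up to units, for $i=1$ and for $i=2$. The element $\pi\in\Aut(\Phi)$ attached to it satisfies $\pi\al_i=\pm\al_i$, and the two signs agree because $\al_1-\al_2$ is not a root. Hence either $T_1^{-a}\vi$ or $\tau^3T_1^{-a}\vi$ is monomial.

If $\La=Q$, extend $\vi$ to the simply connected form over an algebraic closure of $k$, as explained after \ref{cartan}. By the case already treated, there is $\ga\in\Gamma$ such that the extension of $\ga^{-1}\vi$ is monomial. Since $\ga^{-1}\vi$ maps $\bU_Q$ to itself, the triangular decomposition shows that the units by which it multiplies $E_i$ and $F_i$ are units of $\bU_Q$. So $\ga^{-1}\vi\in\Mon(\bU_Q)$ by \ref{monomial}.
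\end{proof}

\begin{Thm}\label{structure}
For $\La=Q$ or $P$, there is an exact sequence
$$1\longrightarrow\Mon(\bU_\La)\longrightarrow\Aut(\bU_\La)\longrightarrow\PSL_2(\mbz)\times\mbz/2\mbz\longrightarrow1.$$
\end{Thm}

\begin{proof}
By \ref{monomial} and \ref{main}, $\Mon(\bU_\La)$ is normal, and $\Gamma$ maps onto the quotient. Suppose that $\ga\in\Gamma$ acts as a monomial automorphism. Then so does $\tau^{-j}\ga\tau^j$, and hence $d(\tau^{-j}\ga\tau^jE_1)=0$ for all $j$. By \ref{linear}, $\bar\ga$ fixes the three lines through $(1,0)$, $(1,1)$ and $(0,1)$. So $\bar\ga=1$ and $\ga=\tau^{3n}$ for some $n$. By \eqref{hexagon}, $\tau^{3n}$ is monomial if and only if $n$ is even. Thus the quotient is $\Gamma/\langle\tau^6\rangle$. The map $\ga\mapsto\bar\ga$, together with the homomorphism $\Gamma\to\mbz/2\mbz$ given by $\sigma\mapsto0$ and $\tau\mapsto1$, identifies this group with $\PSL_2(\mbz)\times\mbz/2\mbz$.
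\end{proof}

\begin{Coro}\label{lnd}
If $k$ has characteristic zero, then $\bU_\La$ has no nonzero locally nilpotent $k$-linear derivation.
\end{Coro}

\begin{proof}
For such a derivation $\delta$, the automorphisms $\exp(t\delta)$ with $t\in\mathbb Q$ form a divisible group. It maps trivially to the residually finite group $\PSL_2(\mbz)\times\mbz/2\mbz$, and so it lies in $\Mon(\bU_\La)$. It also maps trivially under the homomorphism $\psi\mapsto(\la_1,\la_2)\in\La^2$ provided by \ref{monomial}. Hence $\exp\delta$ multiplies each generator by a scalar. Being locally unipotent, it is the identity, and $\delta=0$.
\end{proof}

\begin{Rem}
(1) The three algebras $U(\mathfrak{sl}_3)$, $U_q(\mathfrak{sl}_2)$ and $U_q(\mathfrak{sl}_3)$ behave quite differently. The first has many locally nilpotent derivations. For the second, the monomial automorphisms have index two \cite{AC}. For the third, they have infinite index, and \ref{structure} shows that the automorphism group contains nonabelian free subgroups.

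(2) We do not determine $\Aut U_q(\mathfrak g)$ for any other simple $\mathfrak g$ of rank at least two. The step special to $\mathfrak{sl}_3$ is \ref{ineq}(1), which rests on the fact that the Casimir elements express $B'A$ and $A'B$ through $F_1E_1$ and $F_2E_2$. In other types they involve further root vectors, and we know no substitute for \ref{descent}.
\end{Rem}

\end{document}
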